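\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\Of}{\mathcal O_f}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title[Simple singularities of pseudospherical surfaces]{Pseudospherical surfaces:\\ simple singularities and two-parameter families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An analytic germ of a surface of constant negative curvature in Euclidean 3-space, possibly singular, is determined by a pair of plane curves. We use these curves to find all the simple singularities of such surfaces, in every codimension, including those that are not wave fronts and those of rank zero. We list the singularities in generic 2-parameter families and show that no finite list of diffeomorphism types describes generic $k$-parameter families when $k\ge2$. We also obtain the bifurcations of all the simple wave fronts, and of an infinite series that begins with the Shcherbak surface.
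\end{abstract}

\keywords{Bifurcations, constant Gauss curvature, frontals, pseudospherical surfaces, simple singularities, wave fronts, wave maps.}
\subjclass[2020]{Primary 53A05; Secondary 53C43, 57R45, 58K40}
\maketitle

\section{Introduction}

This paper concerns the local singularities of surfaces of Gauss curvature $K=-1$ in $\R^3$. The Gauss map $N$ of such a surface is Lorentzian-harmonic, that is, $N\times N_{xy}=0$ in null coordinates. The surface is recovered by integrating
\[
f_x=N\times N_x,\qquad f_y=-N\times N_y .
\]
We call any solution $f$ a \emph{pseudospherical surface}, immersed or not. It is a \emph{wave front} when $(f,N)$ is an immersion. All maps are real analytic. Two germs are \emph{equivalent} if they differ by changes of coordinates in the source and target ($\mathcal A$-equivalence).

The stable singularities are cuspidal edges and swallowtails (Ishikawa and Machida \cite{IM}). Singularities that are not wave fronts were studied by Brander \cite{B}. Brander and Tari \cite{BT} proved that exactly five unstable singularities occur in generic 1-parameter families: the cuspidal lips, beaks and butterfly, the $2/5$-cuspidal edge and the Shcherbak surface. To our knowledge the classification has not been taken beyond codimension 1.

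One would like such a list for every number of parameters. We show that moduli appear with two parameters, and we determine, in all codimensions, the part of the classification that is free of moduli. Following Arnold, we call a pseudospherical germ \emph{simple} if, for some $j$, the pseudospherical germs for which the $j$-jet of $(f,N)$ is close enough to the given one fall into finitely many equivalence classes. Our main result (Theorem \ref{thm:simple}) characterizes the simple singular germs and shows that their normal forms are those of Table \ref{tab:simple}. There $\mu$ is the multiplicity of $f$, and an entry $G(u,y)$ stands for the map
\begin{equation}\label{eq:fG}
f_G(u,y)=(u,\;G_t,\;tG_t-G),\qquad t=y^m,\quad G_t=G_y/t_y .
\end{equation}

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{ccll}
$\mu$&$m$&Normal form&Range\\ \hline
2&1, 2&$(u,y^2,y^{n+2})$&$n\ge1$ odd\\
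3&1&$G=y^4\pm u^ly^2$&$l\ge1$\\
3&2&$G=y^5+u^ly^4$&$l\ge1$\\
3&3&$(u,y^3,y^{n+3}\pm y^{r+3})$&$3\nmid n$, $3\mid n+r$, $4\le n<r\le 2n-3$\\
 & &$(u,y^3,y^{n+3}\pm u^ly^{2n})$&$3\nmid n$, $n\ge4$, $l\ge1$\\
4&1&$G=y^5+uy^2$&\\
 & &$G=y^5+uy^3+\varepsilon y^6$&$\varepsilon=0,1$\\
4&2&$G=y^6\pm u^ly^4+y^{n+2}$&$l=1,2$; $n\ge5$ odd\\
4&3&$G=y^7+uy^6+\varepsilon y^9$&$\varepsilon=0,\pm1$\\
 & &$G=y^7+u^2y^6+\varepsilon y^9$&$\varepsilon=\pm1,u$\\
4&rank 0&\multicolumn{2}{l}{$\big(x^2+y^{n'},\,y^2+x^n,\,\frac{2x^{n+2}}{n+2}+\frac{2y^{n'+2}}{n'+2}+x^ny^{n'}\big)$,\quad $n,n'\ge3$ odd}
\end{tabular}
\smallskip
\caption{The simple singularities. The wave fronts are those with $m=1$. Redundant signs and the symmetry $n\leftrightarrow n'$ have not been removed.}\label{tab:simple}
\end{table}

In \S\ref{sec:basic} we describe a germ by two plane curves. They play the part of the potentials in Toda's d'Alembert representation \cite{T}; compare also the description of improper affine spheres in \cite{CTS}. The key point is that the semigroups generated by the exponents of these curves are conserved by the equations.

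This matters because a singularity that is not a wave front persists along a null curve, so the theory of frontals with isolated instability \cite{MNO} does not cover it. In \S\ref{sec:det} we prove determinacy inside the conserved semigroup ring instead. The tangent module used there comes from the work of Givental \cite{G} and Ishikawa \cite{I05} on singular Lagrange and Legendre varieties.

Normal forms are obtained in \S\ref{sec:front} for wave fronts, where the method reduces to that of generating families \cite{AGV}, and in \S\ref{sec:nonfront} for the other germs. Theorems \ref{thm:biffront} and \ref{thm:bifcusp} give bifurcations in arbitrarily high codimension. They include analytic normal forms for the two non-wave front bifurcations that are described geometrically in \cite{BT}. In \S\ref{sec:simple} we prove that there are no other simple germs, and that seven new types appear in generic 2-parameter families (Theorem \ref{thm:two}).

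Concluding remarks: Several entries of Table \ref{tab:simple} are familiar elsewhere. The rows with $m=\mu$ are families of the simple plane curves of Bruce and Gaffney \cite{BG}, and recognition criteria for the first few entries are in \cite{I18}. The wave front that produces our first modulus also occurs in 2-parameter families of developable surfaces \cite{TO}, and is related to Rieger's germ $(x,xy+y^6\pm y^8+\alpha y^9)$ \cite{Ri}. For the last three types in Theorem \ref{thm:two} we determine the singularity, but not a normal form for the family.

\section{Pseudospherical surfaces and their characteristic curves}\label{sec:basic}

\subsection{Construction of germs from pairs of plane curves}
Both $N_{xy}$ and $f_{xy}=N_y\times N_x$ are multiples of $N$. So, in the bundle $N^\perp$, the field $f_x$ is parallel along the $y$-lines and $f_y$ along the $x$-lines. Identify $N^\perp$ with $\C$ by an oriented orthonormal frame $\mathbf e_1,\mathbf e_2$ that is parallel along the $y$-axis and along every $x$-line. Then
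\begin{equation}\label{eq:frame}
f_x=e^{-i\omega}\alpha'(x),\quad f_y=\beta'(y),\quad N_x=-if_x,\quad N_y=if_y,\quad \langle d\mathbf e_1,\mathbf e_2\rangle=\omega_y\,dy,
\end{equation}
where $\omega$ vanishes on both axes. We call $\alpha,\beta:(\R,0)\to(\C,0)$ the \emph{characteristic curves}. The only integrability condition for \eqref{eq:frame} is the Gauss equation
\begin{equation}\label{eq:gauss}
\omega_{xy}=\lambda,\qquad \lambda:=\det(f_x,f_y,N)=\im(\bar\alpha'\beta'e^{i\omega}).
\end{equation}
We take $f(0)=0$ and $(\mathbf e_1,\mathbf e_2,N)(0)$ the standard basis. Write $f=(u,v,w)$, with $N$ proportional to $(-P,-Q,1)$. The lift $L=(u,v,w,P,Q)$ is \emph{integral}: it annihilates $\theta=dw-P\,du-Q\,dv$.

For additive semigroups $\Gamma_1,\Gamma_2\subset\N$ that contain $0$ and have finite complement, let $R$ be the ring of convergent series in $x,y$ with exponents in $\Gamma_1\times\Gamma_2$. Let $\n$ be its maximal ideal.

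\begin{theorem}\label{thm:data}
Any pair $(\alpha,\beta)$ is the pair of characteristic curves of a unique pseudospherical germ. Suppose that the exponents of $\alpha$ lie in $\Gamma_1$ and those of $\beta$ in $\Gamma_2$. Then:

{\rm(a)} $\omega$ and the components of $L$ and of the frame lie in $R$.

{\rm(b)} Modulo $\n^2$ we have $u+iv\equiv\alpha+\beta$, $P+iQ\equiv i(\alpha-\beta)$ and $w\equiv0$.

{\rm(c)} Adding $\epsilon y^j$ to $\beta$ changes $L$ by a multiple of $y^j$. On $x=0$, modulo $y^{j+1}$, the changes in $u+iv$ and $P+iQ$ are $\epsilon y^j$ and $-i\epsilon y^j$.
\end{theorem}

\begin{proof}
The map $\omega\mapsto\int_0^x\!\int_0^y\lambda$ is a contraction of the unit ball of bounded holomorphic functions on a small polydisc. So \eqref{eq:gauss} is solved by Picard iteration starting from $0$. The linear equations for the frame and for $f$ are solved in the same way, first along the $x$-axis and then along the $y$-lines.

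Each step is built from analytic functions and from the operations $g\mapsto\int_0^xg\alpha'\,dx$, $g\mapsto\int_0^yg\beta'\,dy$ and their conjugates. One sees on monomials that these operations preserve $R\otimes\C$ and send $\n$ into $\n^2\otimes\C$. This gives (a) and (b). They are also compatible with reduction modulo $y^j$. Hence the frame and $L$ change by multiples of $y^j$ in (c), and the leading terms are read off from \eqref{eq:frame}.
\end{proof}

A curve is \emph{primitive} if it is not constant and is not a ramified cover of another parametrized curve. A primitive curve of multiplicity $m=2$ or $3$ is equivalent to $(y^m,y^n+\cdots)$ for a unique $n>m$ with $m\nmid n$, and is said to have \emph{type} $(m,n)$. Curves of type $(2,n)$ or $(3,4)$ are equivalent to monomial curves \cite{BG}, so after a change of parameter their components generate $\R\{y^m,y^n\}$. By (b), we can therefore arrange that
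\begin{equation}\label{eq:gen}
\text{the components of $L$ generate $R$}
\end{equation}
as an analytic algebra, whenever each of $\alpha,\beta$ is regular or of type $(2,n)$ or $(3,4)$.

The \emph{multiplicity} of $f$ is $\mu=\dim\R\{x,y\}/(u,v)$. By (b), a germ of rank 0 has $\mu\ge4$, with equality exactly when $\alpha''(0)$ and $\beta''(0)$ are independent.

\subsection{Germs of rank 1}
Suppose that $f$ has rank 1. Interchanging $x$ and $y$ (which replaces $f$ by $-f$) and rotating the frame, we take $\alpha'(0)>0$. Put
\[
\beta=p+iq=\beta_my^m+\cdots\quad(\beta_m\ne0),\qquad l=\ord\im\alpha'\ge1,
\]
with $m=\infty$ if $\beta=0$. Thus $\alpha$ meets its tangent line with multiplicity $l+1$. The germ is a wave front exactly when $m=1$. In that case $\beta_1$ is real; we put $l'=\ord q'$ and label the curves so that $l\ge l'$.

We use $(u,y)$ as coordinates. With $\Gamma_1=\N$, the ring $R$ has the same description in them. We call $(Q,v)(0,y)$ the \emph{slice} of $f$. Observe that $\mu=\ord v(0,y)$.

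\begin{lemma}\label{lem:slice}
In the coordinates $(u,y)$ the following hold.

{\rm(a)} $(Q_y,v_y)=(p',q')M$, where $M$ has entries in $R$ and $M(0)=\operatorname{diag}(-2,1)$. Also $v_y=E\lambda$ for a unit $E$ of $R$. In particular $m=\min(\ord Q(0,y),\mu)$.

{\rm(b)} The $j$-jets of $\alpha$ and of the slice are coordinates on the space of $j$-jets of pairs $(\alpha,\beta)$ with $\alpha'(0)>0$.

{\rm(c)} For the variation $\beta+is\beta_my^j$, the function $h=\theta(\partial_sL)|_{s=0}$ is $y^{j+m}$ times a unit.
\end{lemma}

\begin{proof}
The new $\partial_y$ is the old $\partial_y-(u_y/u_x)\partial_x$. So (a) follows from \eqref{eq:frame}, with $E=N_3/u_x$.

By Theorem \ref{thm:data}(c), adding $\epsilon y^j$ to $\beta$ changes the slice by $(-2\re\epsilon,\im\epsilon)y^j+O(y^{j+1})$. The map from jets of $\beta$ to jets of slices is therefore triangular and invertible, which gives (b).

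Finally, $h$ vanishes on $y=0$, and $h_y=Q_sv_y-Q_yv_s$ is divisible by $y^{j+m-1}$. The quotient has value $2m|\beta_m|^2$ at the origin.
\end{proof}

From now on we replace $v$ by $v-v(u,0)$ and then $w$ by $w-w(u,0)-Q(u,0)v$. We write $t$ for the new $Q$. Then $v,w,t$ vanish on $y=0$, and $w_y=tv_y$.

\begin{lemma}\label{lem:G}
Suppose that $m<\mu$ and that $\beta$ is regular or of type $(2,n)$ or $(3,4)$. Then $f$ is equivalent to a map $f_G$ as in \eqref{eq:fG}, where $u,t,G_t$ generate $R$ and
\[
G=a(u)t^2+O(y^{2m+1}),\qquad \ord a=l,\qquad \ord G(0,y)=m+\mu .
\]
\end{lemma}

\begin{proof}
By Lemma \ref{lem:slice}(a), $\beta_m$ is real and $t$ is $y^m$ times a unit. We make this unit positive by changing the sign of $w$. By Theorem \ref{thm:data}(b), the functions $u,t,v$ generate $R$.

Take $t^{1/m}$ as the new $y$. For $m=2$ this preserves the description of $R=\R\{u,t\}+y^{n-1}\R\{u,y\}$. For $m=3$, the ring $R$ consists of the series without $y,y^2,y^5$. Here we first remove the $y^4$ term of $t$, by adding a multiple $c(u)v^2$ to $w$. The change of $y$ then has the form $y\mapsto y(c_0(u)+O(y^3))$, which preserves $R$.

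Now put $G=tv-w$. The coefficient of $y^{m-1}$ in $\lambda$ is $m\beta_m\im\bar\alpha'$, so $\ord a=l$.
\end{proof}

For $f_G$ we have $P=-G_u$. Its equivalence class is unchanged if we reparametrize $u$, or multiply $y$ and $G$ by non-vanishing functions of $u$. We call these operations \emph{scalings}.

\section{Determinacy in a semigroup ring}\label{sec:det}

Let $L$ be a family of generically immersive integral maps with parameters $s$, and let $f=(u,v,w)$. Denote by $\Of$ the ring of analytic functions of $(u,v,w,s)$ and by $\m$ its ideal $(u,v,w)$. For a vector field $Z$ on the parameter space, put
\[
h_Z=\theta(ZL),\qquad T=\Of\{1,P,Q\}.
\]
A change of target coordinates multiplies $h_Z$ and $T$ by the same unit. For a family $f_G$ we have $h_Z=-ZG$ and $T=\Of\{1,t,G_u\}$.

\begin{lemma}\label{lem:triv}
Suppose that either

{\rm(i)} the components of $L$ lie in $R\{s\}$ and, together with $s$, generate it, or

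{\rm(ii)} the complex set where the maps $L$ are not immersions has codimension at least $2$ in the space of variables and parameters.

If $h_Z\in T$, then the family $f$ is trivial along $Z$. If moreover $h_Z\in\m T$, $L(0)=0$ for all $s$, and $\mu$ is finite and constant, then the trivialization preserves the origins.
\end{lemma}

\begin{proof}
We have $h_Z=\theta(\hat X\circ L)$, where $\hat X$ is the contact lift of a vector field $X$ on $\R^3$ depending on $s$. Both $ZL$ and $\hat X\circ L$ are velocities of deformations through integral maps. By Cartan's formula, their difference $Y$ satisfies $\theta(Y)=0$ and $d\theta(Y,dL(\cdot))=0$. Where $L$ is an immersion, its tangent plane is Lagrangian in $\ker\theta$. Hence $Y=dL(\xi)$ for a meromorphic field $\xi$ that is analytic at all such points.

In case (ii), $\xi$ is therefore analytic. In case (i), $\xi$ maps $R\{s\}$ to itself, and we use a monomial case of Seidenberg's theorem \cite{S}. Let $g\ge-1$ be the largest integer outside $\Gamma_2$. Since $\xi(y^{g+2})$ is analytic, $\xi(y)$ is a Laurent series in $y$. If it had a term in $y^{-j}$ with $j\ge1$, then $\xi(y^{g+1+j})$ would have a term in $y^g$, which is impossible. The same applies to $\xi(x)$.

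Thus $Zf=df(\xi)+X\circ f$ with $\xi$ analytic, and the flows of $Z-\xi$ and $Z+X$ trivialize $f$. Under the last hypotheses we can take $X(0)=0$. The source flow then preserves $f^{-1}(0)$, which is the parameter space because $\mu$ is constant.
\end{proof}

Give the source variables positive integer weights and the parameters weight $0$. Let $F^j$ consist of the elements of $R\{s\}$ whose terms all have weight at least $j$.

\begin{lemma}\label{lem:weights}
Suppose that $L$ has components in $R\{s\}$, whose initial forms make up an integral map $L^0$ that is independent of $s$ and has finite multiplicity. Let $T^0$ be the module of $L^0$ and $d$ the weight of $w$. Let $e_i$ be finitely many elements whose initial forms are independent of $s$ and span $R/T^0$ in weights $\ge j$. Then $F^j\subset T+\sum\R\{s\}e_i$. If $j>d$, then $T$ can be replaced by $\m T$.
\end{lemma}

\begin{proof}
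Given an element of $F^j$, cancel its part of lowest weight by an element of the right-hand side, and repeat. When $j>d$ only $\m T$ is used, since $1,P,Q$ have weights less than $d$. After finitely many steps the $e_i$ are no longer needed, so the remainder lies in $\m T+F^{j'}$ for every $j'$. As $R\{s\}$ is a finite $\Of$-module, Krull's intersection theorem puts the remainder in $\m T$.
\end{proof}

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{clll}
$m$&$G^0$&Weights of $u,y$&Functions $e_i$\\ \hline
1&$y^4\pm u^ly^2$&$2,\ l$&$u^jy^2$, $0\le j\le l-2$\\
1&$y^5+uy^2$&$3,\ 1$&$y^3$\\
1&$y^5+uy^3$&$2,\ 1$&$y^2,\ y^4,\ \underline{y^6}$\\
1&$y^6+uy^2$&$4,\ 1$&$y^3,\ y^4,\ y^8,\ y^9$\\
2&$y^5+u^ly^4$&$1,\ l$&$u^jy^4$, $0\le j\le l-2$\\
3&$y^7+uy^6$&$1,\ 1$&$\underline{y^9}$\\
3&$y^7+u^2y^6$&$1,\ 2$&$y^6,\ \underline{y^9},\ \underline{uy^9},\ u^2y^9,\ y^{13}$
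\end{tabular}
\smallskip
\caption{Spanning sets for $R/T^0$, where $R=\R\{u,y^m,y^\mu\}$.}\label{tab:span}
\end{table}

\begin{proposition}\label{prop:red}
{\rm(a)} For each $G^0$ in Table \ref{tab:span}, the $e_i$ span $R/T^0$, and the underlined ones are not in $T^0$.

{\rm(b)} Let $G=G^0+H$, with $H_t\in R$ and $H\in F^j$, $j>d$. Then $f_G$ is equivalent to the germ given by $G^0+\sum c_ie_i$, for some constants $c_i$. The sum is over the $e_i$ of weight $\ge j$, and $H-\sum c_ie_i\in T^0+F^{j+1}$.
\end{proposition}

\begin{proof}
(a) The ring $R$ is free over $\R\{u,v\}$ with basis $1,t,\dots,t^{\mu-1}$. Except in the third row, $G^0=y^{m+\mu}+at^2$ with $a=\pm u^l$. Then $T^0=\Of\{1,t,u^{l-1}t^2\}$ and
\[
(v-2at)^m=\kappa t^\mu\quad(\kappa\ne0),\qquad (m+\mu)w=\mu tv-(\mu-m)at^2 .
\]
This settles the two rows with $\mu=3$. In the second row $t^4\in T^0$, and $wt,wt^2$ give $ut^3,vt^3\in T^0$.

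In the fourth row $t^5,t^6\in T^0$. The elements $wt,wt^2$ give $ut^3$ and $5vt^3-4ut^4$, hence also $u^2t^4$. Then $w^2t,w^2t^2$ give $v^2t^3$, $uvt^4$ and $v^2t^4$. Finally $5t^8\equiv-ut^4$ and $6t^9\equiv vt^4$ modulo $T^0$.

For $m=3$, the element $u^{l-1}wt$ gives $u^{2l-1}t^3\in T^0$. The cubic relation then gives $t^4,t^5\in T^0$, and $u^{l-1}wt^2,w^2t$ give $u^{l-1}vt^3,v^2t^3\in T^0$. Also $3vt^3\equiv7y^{13}$. In weights below that of $wt$, the module $T^0$ agrees with $\R\{u,v\}\{1,t,u^{l-1}t^2\}$, which does not contain the underlined elements.

In the third row $5t^4=v-3ut^2$ and $5w=4tv-2ut^3$. Modulo $\R\{u,v\}\{1,t,t^3\}$, the functions $wt,\ wt^3,\ t^4,\ t^6$ are non-zero constant multiples of
\[
(10v+3u^2)t^2,\qquad u(35v+9u^2)t^2,\qquad ut^2,\qquad (5v+9u^2)t^2 .
\]
Both assertions follow, since $wt$ is the only relation of weight 6.

(b) Apply Lemma \ref{lem:weights} to the family $G^0+\tau H+\sum c_ie_i$. Near every $(\tau,c)$ we get $H-\sum\gamma_i(\tau,c)e_i\in\m T$, where the $\gamma_i$ are the polynomials produced by the cancellation process. An error term involving $c_k$ is heavier than $e_k$, so $\gamma_i$ involves $c_k$ only if $e_k$ is lighter than $e_i$. The field $Z=\partial_\tau-\sum\gamma_i\partial_{c_i}$ is therefore triangular, hence complete. Follow it from $(\tau,c)=(1,0)$ to $\tau=0$ and use Lemma \ref{lem:triv}. For $e_i$ of weight $j$, the coefficient $\gamma_i$ is constant and equals the final value of $c_i$.
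\end{proof}

\section{The wave front case}\label{sec:front}

Let $m=1$. The Picard iterates for $\omega$ lie in the ideal $xy\,(x^l,y^{l'})$, so
\begin{equation}\label{eq:lambda}
\lambda=x^lU_1+y^{l'}U_2
\end{equation}
with $U_1,U_2$ units. The order of $\lambda$ along the curve $u=0$, which is transverse to both axes, is $\mu-1$. Hence $\mu\ge l'+1$, with equality if $l>l'$.

\begin{theorem}\label{thm:front}
A singular pseudospherical wave front with $\mu=2$ is a cuspidal edge. In the following cases it is equivalent to $f_G$, with $t=y$ and
\[
\begin{array}{ll}
G=y^4\pm u^ly^2&\text{if }\mu=3,\ l<\infty,\\
G=y^5+uy^2&\text{if }\mu=4,\ l=1,\\
G=y^5+uy^3+\varepsilon y^6,\ \varepsilon\in\{0,1\},&\text{if }\mu=4,\ l=2,\\
G=y^6+uy^2+c_1y^8+c_2y^9&\text{if }\mu=5,\ l=1.
\end{array}
\]
All the normal forms with $\mu\le4$ occur.
\end{theorem}

\begin{proof}
If $\mu=2$, the Morse lemma with parameter $u$ lets us take $v=z^2$. Since $t_z(0)\neq0$, we get $w=w_0(u,v)+w_1(u,v)z^3$ with $w_1(0)\ne0$.

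In the other cases we use Lemma \ref{lem:G}, where $G_{tt}$ is a unit times $\lambda$. If $l=1$, the initial part of $G$ is $y^{\mu+1}+uy^2$ up to scaling. If $l=2$, then $l'=2$ and $G_{tt}$ has non-degenerate quadratic part. For $\mu=4$ this forces a non-zero term in $uy^3$. For $\mu=3$ we complete the square by a shift $t\mapsto t+cu$, which is a change of target coordinates, as is dropping the terms of $G$ that are affine in $t$. If $\mu=3$ and $l\ge3$, then $l'=2$, and \eqref{eq:lambda} shows that the initial part is $y^4\pm u^ly^2$.

Proposition \ref{prop:red} and a scaling now give the normal forms. By Lemma \ref{lem:slice}(b), all the values of $\mu$ and $l$ occur, with either sign. By Lemma \ref{lem:slice}(b) and Theorem \ref{thm:data}(c), the coefficient of $y^6$ in the third case can be prescribed without altering the lower powers of $y$. So both values of $\varepsilon$ occur.
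\end{proof}

A family is \emph{induced} from another if it is obtained from it by a map of parameter spaces and parameter-dependent changes of coordinates. A deformation of a wave front is \emph{versal} if every deformation by wave fronts is induced from it.

\begin{theorem}\label{thm:biffront}
For each $G$ in Theorem \ref{thm:front}, the family $G+\sum s_ie_i$, with the $e_i$ of Table \ref{tab:span}, is versal. The germ $f$ also has a versal deformation by pseudospherical surfaces. Thus all its bifurcations as a wave front occur on pseudospherical surfaces.
\end{theorem}

\begin{proof}
Any deformation by wave fronts is given by a deformation of $G$, because $(u,t)$ remain coordinates. It is versal when its initial speeds span $R/T$. This is the usual argument \cite{AGV}: add a second deformation to it, and remove the new parameters one at a time by the preparation theorem and Lemma \ref{lem:triv}. By Lemma \ref{lem:weights}, it is enough that the initial forms of the speeds span $R/T^0$. This gives the first assertion.

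For $\mu\ge4$ the $e_i$ are powers of $y$, and Lemma \ref{lem:slice}(c) supplies pseudospherical variations with these initial forms. For $\mu=3$, the same lemma with $\alpha$ and $\beta$ interchanged supplies the speeds $x^{j+2}\cdot$unit, $0\le j\le l-2$. Here $x=c_1u+c_2t+\cdots$, with $c_2\ne0$, and with $c_1\ne0$ if $l\ge3$. Modulo $\R\{u\}\{1,t\}\subset T$, these speeds have initial forms $u^jt^2$ up to non-zero constants.
\end{proof}

So a pseudospherical deformation with $\dim R/T$ parameters is versal when its initial speeds are in general position. Two parameters suffice for $y^4+u^3y^2$. They also suffice for $y^5+uy^3+y^6$, since there $y^6=tG_t+2uG_u-5G\in T$.

\section{The non-wave front case}\label{sec:nonfront}

\subsection{Transverse characteristic curves}
For a singular curve $\beta$, we have $m=\mu$ exactly when its tangent line is transverse to $\alpha$.

\begin{theorem}\label{thm:edge}
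Suppose that $f$ has rank $1$ and that $\beta$ has type $(m,n)$.

{\rm(a)} If $m=\mu=2$, then $f$ is equivalent to $(u,y^2,y^{n+2})$.

{\rm(b)} If $m=\mu=3$ and $l<\infty$, then $f$ is equivalent to $(u,y^3,y^{n+3}\pm u^ly^{2n})$, or to $(u,y^3,y^{n+3}\pm y^{r+3})$ with $n<r\le2n-3$ and $3\mid n+r$.

All these normal forms occur.
\end{theorem}

\begin{proof}
(a) Write $v=\pm z^2$. As in Lemma \ref{lem:G}, the ring $R=\R\{u,z^2,z^n\}$ is generated by $u,v,t$, so $z^n$ occurs in $t$. Hence $w=\int t\,dv=w_0(u,v)+w_1(u,v)z^{n+2}$ with $w_1(0)\ne0$.

(b) Reparametrize so that $\beta=\beta_3(y^3+i\chi)$, with $\chi=\sum_{j>3}\chi_jy^j$ real. Then $n$ is the least exponent of $\chi$ not divisible by 3. Let $r$ be the least among $2n-3$ and the exponents of $\chi$ congruent to $-n$ modulo 3. Take $\Gamma_2=\langle3,n,r\rangle$, and let $I\subset R$ be the ideal of functions vanishing on $y=0$.

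Since $r\le2n-3$, we have $I^2=y^3I$. So $y^{-3}I$ is a semigroup ring, and its least exponent not divisible by 3 is $n-3$. The module $I/I^2$ has basis $y^3,y^n,y^r$ over $\R\{u\}$.

Let $\phi(u)=\arg(\bar\alpha'\beta_3)$ along $y=0$. Then $\sin\phi(0)\ne0$, and $\phi-\phi(0)$ has order $l$. Integrating Lemma \ref{lem:slice}(a), we get, modulo $I^2$,
\[
v\equiv E_1(u)(y^3+\chi\cot\phi),\qquad t\equiv E_2(u)\chi+E_3(u)v,
\]
with $E_1,E_2$ units. Put $z^3=v/E_1$. Then $z/y$ is a unit of $y^{-3}I$, and its coefficient of $y^{n-3}$ is $\frac13\chi_n\cot\phi$. Therefore $z^r\equiv y^r$. Likewise $z^n\equiv y^n$ if $r<2n-3$, while $z^n\equiv y^n+\frac n3\chi_n\cot\phi\,y^r$ if $r=2n-3$. It follows that $\chi\equiv\chi_nz^n+c_0(u)z^r$, where
\[
c_0=\chi_r\ne0\quad\text{if }r<2n-3,\qquad c_0=\chi_r-\tfrac n3\chi_n^2\cot\phi\quad\text{if }r=2n-3 .
\]
As $vI=I^2$, the functions $z^3,z^n,z^r$ generate $I$ over $\R\{u,v\}$. Expand $t$ in them and integrate $t\,dv$. After a change of target coordinates we obtain
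\[
f=\big(u,\ z^3,\ z^{n+3}+c(u,z^3)z^{r+3}\big),\qquad c(u,0)=c_0(u)\cdot\text{unit}.
\]
If $c(0)\ne0$, we reduce $c$ to $\pm1$ by taking $z|c|^{1/(r-n)}$ as the new $z$ and multiplying $v,w$ by functions of $(u,v)$.

If $c(0)=0$, then $r=2n-3$ and $c(u,0)$ has order $l$. Join $c(u,z^3)$ to $c(u,0)$ by a segment with parameter $\tau$. Then $w_\tau$ is divisible by $z^{2n+3}$. The functions $v,w,tw$ are units times $z^3,z^{n+3},z^{2n+3}$, so $w_\tau=g_1v+g_2w+g_3tw$, with the $g_i$ functions of $(u,v,\tau)$. Since
\[
(0,0,g_3tw)=df\Big(\frac{g_3w}{3z^2}\,\partial_z\Big)-(0,g_3w,0),
\]
the family is trivial. A change of $u$ gives $c=\pm u^l$. The formula for $c_0$ shows that all cases occur.
\end{proof}

\subsection{Tangent characteristic curves}

\begin{theorem}\label{thm:tangent}
Suppose that $f$ has rank $1$ and that $\beta$ has type $(m,n)$. In the following cases $f$ is equivalent to $f_G$, with
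\[
\begin{array}{lll}
{\rm(a)}&G=y^5+u^ly^4&\text{if }(m,\mu)=(2,3),\ l<\infty,\\
{\rm(b)}&G=y^6\pm u^ly^4+y^{n+2}&\text{if }(m,\mu)=(2,4),\ l<\infty,\\
{\rm(c)}&G=y^7+uy^6+\varepsilon y^9,\ \varepsilon\in\{0,\pm1\},&\text{if }(m,\mu)=(3,4),\ l=1,\\
{\rm(d)}&G=y^7+u^2y^6+\varepsilon y^9,\ \varepsilon\in\{\pm1,u\},&\text{if }(m,\mu)=(3,4),\ l=2.
\end{array}
\]
All these normal forms occur.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:slice}(a), the slice is $(-2p,q)$ modulo $y^{2m}$. So $n=3$ in (a), $n\ge5$ in (b), and $n=4$ in (c) and (d). Thus Lemma \ref{lem:G} applies. Item (a) follows at once from Proposition \ref{prop:red}.

Item (b): We have
\[
G=u^la_0(u)t^2+b(u,t)t^3+c(u,t)y^{n+2}
\]
with $a_0,b,c$ units. We may take $b(0),c(0)>0$. Join $(a_0,b,c)$ to $(\pm1,1,1)$ by a segment, and include its parameter in all the rings. Let $K$ be the ideal $\R\{u,t\}\{t^3,y^{n+2}\}$ of $R$. By Lemma \ref{lem:triv}, it is enough to show that $K+u^lR\subset\m T$.

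Modulo $u^l$, the functions $tv,w,v^2,tw$ lie in $K$. We claim that they generate $K/u^lK$ over $\R\{u,v\}$. By Nakayama's lemma we may fix the parameter and set $u=0$. Then $v=Bt^2+Cy^n$, with $B,C$ units of $\R\{t\}$. As $n\ge5$, we have $vK\subset t^2K$. Both have colength 4 in $K$, so they are equal. In the basis $t^3,y^{n+2},t^4,y^{n+4}$ of $K/t^2K$, the four functions have a block triangular matrix, with diagonal blocks
\[
\begin{pmatrix}B&C\\ \frac23B&\frac n{n+2}C\end{pmatrix},\qquad
\begin{pmatrix}B^2&2BC\\ \frac23B&\frac n{n+2}C\end{pmatrix}
\]
evaluated at $0$. Both are invertible, which proves the claim.

Thus $K\subset S:=\m\{1,t\}+u^lR$. The functions $1,t,t^2,v$ span $R/K$ over $\R\{u\}$, so Nakayama's lemma gives $R=\Of\{1,t,t^2\}$. Hence $S=\m\{1,t\}+\Of u^lt^2$. Modulo $uK$, the element $uG_u$ of $\m T$ is $u^lt^2$ times a unit of $\R\{u\}$. So $S\subset\m T+uS$, and Nakayama's lemma gives $S\subset\m T$.

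Items (c) and (d): After scaling,
\[
G=y^7+u^ly^6+c(u)y^9+O(y^{10}).
\]
By the proof of Lemma \ref{lem:G}, $c$ is congruent modulo $u^l$ to a unit times $v_6$, the coefficient of $y^6$ in $v$ before the change of $y$. Write $E\bar\alpha'e^{i\omega}=A+iB$, so that $v_y=Bp'+Aq'$ with $A,B\in R$. With subscripts denoting coefficients of powers of $y$,
\begin{equation}\label{eq:v6}
v_6=A_0q_6+B_0p_6+\tfrac12B_3p_3,\qquad A_0(0)\ne0,\quad p_3\ne0 .
\end{equation}
So $c(0)$ can be positive, negative or zero, and (c) follows from Proposition \ref{prop:red}.

Let $l=2$. Then $B$ is a unit of $R$ times $\omega-\arg\alpha'(x)$. The coefficient of $y^3$ in $\omega$ is $O(u^3)$, by \eqref{eq:gauss}. Also $\arg\alpha'$ has order 2, and $x=x_0(u)+x_3(u)y^3+\cdots$ with $x_3(0)=-p_3/\alpha'(0)\ne0$. Hence $\ord B_0=2$ and $\ord B_3=1$. By \eqref{eq:v6}, $\ord c\le1$.

Proposition \ref{prop:red} and a scaling now give
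\[
G=y^7+u^2y^6+\varepsilon y^9+g(u)y^{13},\qquad \varepsilon\in\{\pm1,u\}.
\]
(Replacing $y$ by $Uy$ and renormalizing multiplies the coefficient of $y^9$ by $U^2$ and $u$ by $U^{-1/2}$.) Join $g$ to $0$ by a segment. By Lemma \ref{lem:weights}, $\m T$ contains $F^{27}$. As $R/T^0$ vanishes in weight 25, it also contains every monomial of weight 26 other than $y^{13}$. It remains to show that $y^{13}\in\m T$.

The function $D=14G-6tv-uG_u$ lies in $\m T$. If $\varepsilon=\pm1$, then $D=\mp4y^9+O(y^{13})$, and $vD$ gives the result. If $\varepsilon=u$, then $D=-5uy^9+O(y^{13})$, so $u^3y^9\in\m T$. In this case
\begin{gather*}
v=\tfrac73y^4+2u^2y^3+3uy^6+O(y^{10}),\qquad G_u=2uy^6+y^9+O(y^{13}),\\
w=\tfrac43y^7+u^2y^6+2uy^9+O(y^{13}).
\end{gather*}
Therefore
\[
vG_u-\tfrac72utw\equiv\tfrac12u^3y^9+u^2y^{12}+\tfrac73y^{13}\pmod{F^{27}},
\]
and again $y^{13}\in\m T$. This proves (d). All cases occur, by Lemma \ref{lem:slice}(b) and \eqref{eq:v6}.
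\end{proof}

\subsection{Singularities of rank 0}

\begin{theorem}\label{thm:rank0}
Suppose that $\alpha$ and $\beta$ have types $(2,n)$ and $(2,n')$ and distinct tangent lines. Then $f$ is equivalent to
\[
\Big(x^2+y^{n'},\ y^2+x^n,\ \tfrac2{n+2}x^{n+2}+\tfrac2{n'+2}y^{n'+2}+x^ny^{n'}\Big).
\]
\end{theorem}

\begin{proof}
By \eqref{eq:gen}, $L$ generates $R=\R\{x^2,x^n,y^2,y^{n'}\}$. Choose weights so that $x^{n+2}$ and $y^{n'+2}$ have the same weight $d$. Then $x^2,y^2$ have weights at most $2d/5$, and $x^n,y^{n'}$ have weights in $[3d/5,d)$.

By a change of $(u,v)$ we arrange that $(u,v)\equiv(x^2,y^2)$ modulo $(x^n,y^{n'})R$. The ring $R$ is free over $\R\{u,v\}$ on $1,x^n,y^{n'},x^ny^{n'}$. Subtract from $w$ its component along $1$. Every monomial of the initial form $w^0$ then has an odd exponent. By Cramer's rule, $w^0_x/2x$ and $w^0_y/2y$ are zero or are the initial forms of $P$ and $Q$, so they lie in $R$. Hence an odd exponent of $x$ in $w^0$ is at least $n+2$, and one of $y$ is at least $n'+2$.

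It follows that $w\in F^d$, that its part of weight $d$ is a combination of $x^{n+2}$ and $y^{n'+2}$, and that $P=c_1x^n$ and $Q=c_2y^{n'}$ up to heavier terms. The matrix of coefficients of $x^n,y^{n'}$ in $P,Q$ is therefore triangular. It is invertible because $L$ generates $R$. So $c_1c_2\ne0$, and we can scale the initial part of $L$ to
\[
L^0=\big(x^2,\ y^2,\ \tfrac2{n+2}x^{n+2}+\tfrac2{n'+2}y^{n'+2},\ x^n,\ y^{n'}\big).
\]
For $L^0$, the elements $wP,wQ$ give $vPQ,uPQ\in T^0$. So $PQ$, which has weight greater than $d$, spans $R/T^0$.

Weighted rescaling gives an analytic family $L_\tau$ that equals $L^0$ at $\tau=0$ and is equivalent to $L$ for $\tau\ne0$. Compose it with the contact transformation
\[
(u,v,w,P,Q)\mapsto(u+cQ,\ v+cP,\ w+cPQ,\ P,\ Q).
\]
For the resulting family $f_{\tau,c}$ we have $h_{\partial_c}=-PQ$ and $h_{\partial_\tau}\in F^{d+1}$. By Lemmas \ref{lem:weights} and \ref{lem:triv}, it is trivial along a field $\partial_\tau+\gamma\partial_c$ near $(0,0)$. So $f$ is equivalent to $f_{0,c}$ for some $c$.

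The singular sets of $f$ and $f_{0,0}$ consist of the two axes. The restrictions of $f$ to them have types $(2,n)$ and $(2,n')$, by Theorem \ref{thm:data}. Those of $f_{0,0}$ have types $(2,n+2)$ and $(2,n'+2)$. Hence $c\ne0$. A weighted rescaling, together with $(x,y,w)\mapsto(-x,-y,-w)$ if necessary, gives $c=1$.
\end{proof}

\subsection{Bifurcations at an ordinary cusp}

\begin{theorem}\label{thm:bifcusp}
Suppose that $f$ has rank $1$ and that $\beta$ has type $(2,3)$. If $\mu=2$, every pseudospherical deformation of $f$ is induced from $(u,y^2,y^5+s_0y^3)$. If $\mu=3$ and $l<\infty$, every such deformation is induced from $f_G$, with $t=y^2$ and
\[
G=y^5+s_0y^3+(u^l+s_1+s_2u+\dots+s_{l-1}u^{l-2})\,y^4 .
\]
In both cases the model is equivalent to a pseudospherical deformation of $f$.
\end{theorem}

\begin{proof}
We regard a deformation as a family of plane curves $y\mapsto(v,w)$ with parameters $(u,s)$. The ideals $J_1=(t_y,v_y)$ and $J_2=(t_y,v_y,v_{yy})$ are invariants of such a family. If $\mu=2$, the Morse lemma and Weierstrass preparation reduce the family to $(y^2,y^5+a_1(u,s)y^3)$.

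If $\mu=3$, apply the Morse lemma to $t$. After scaling,
\[
G=a_1(u,s)y^3+a_2(u,s)y^4+y^5+y^6g(y,u,s).
\]
To remove $g$, consider the family $a_1y^3+a_2y^4+y^5+\tau y^6g(\tau y,u,s)$ with independent parameters $a_1,a_2,\tau,u,s$. For each small $\tau\ne0$ it contains a rescaled copy of our family.

The functions $h$ with $h_y|_{y=0}\in(a_1)$ form a finite $\Of$-module. Modulo the parameters, it is spanned by $1$, $v$ and $y^2\R\{y\}$. In this quotient $w,v^2,tw$ are non-zero multiples of $y^5,y^6,y^7$. By the preparation theorem, $G_\tau-\gamma_1y^3-\gamma_2y^4\in\Of\{1,t\}$ for some functions $\gamma_i$ of the parameters. The lift fails to be an immersion only on $y=a_1=0$. So Lemma \ref{lem:triv}(ii), whose proof is the same for curves, lets us flow to $\tau=0$. We may thus take $g=0$.

Now $J_1=(y,a_1)$ in both cases, and $J_2=(y,a_1,a_2)$ if $\mu=3$. On the other hand, Lemma \ref{lem:slice}(a) gives
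\[
J_1=(p',q'),\qquad J_2=\big(p',q',\im(\bar\alpha'\beta''e^{i\omega})\big).
\]
The generators $p',q'$ do not involve $x$, and one of them has a simple zero in $y$. Eliminating $y$ gives $(a_1)=(\sigma)$, for a function $\sigma$ of $s$ alone. A scaling makes $a_1=\pm\sigma(s)$. If $\mu=3$, the expression for $J_2$ shows that $a_2(u,0)$ has order $l$. A change of $u$ depending on $s$ then reduces $a_2$ to the polynomial in the statement.

Finally, take $\beta+is_0\beta_2y$ and, if $\mu=3$, take $\alpha_s=\alpha+i\sum_{j=1}^{l-1}s_jx^j$. Then $\sigma=s_0$. On $s_0=0$, the function $a_2$ is a unit times $\im\alpha_s'$, which is a miniversal deformation of a zero of order $l$. So the inducing map is a local diffeomorphism.
\end{proof}

\section{Simple singularities and generic 2-parameter families}\label{sec:simple}

\begin{proposition}\label{prop:moduli}
A pseudospherical germ is not simple if $\mu\ge5$, or if it has rank $1$, $\mu=4$ and either $l\ge3$ or $m=4$.
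\end{proposition}

\begin{proof}
Simplicity is an open condition. By a small perturbation, using Lemma \ref{lem:slice}(b) and \eqref{eq:lambda}, we reduce to four cases:
\begin{enumerate}
\item $\alpha$ and $\beta$ are ordinary cusps with the same tangent line;
\item $m=1$ and $l=l'=3$;
\item $m=1$, $\mu=5$ and $l=1$;
\item $m=\mu=4$, and $\beta_4,\beta_5$ are independent over $\R$.
\end{enumerate}

Cases (1) and (2): The initial form of $\lambda$ is a cubic with distinct complex factors, $xy(ax+by)$ or $ax^3+by^3$. That of $f$ is $(Ax^j+By^j,0,0)$, with $j=2$ or $j=1$ respectively. By \eqref{eq:gauss}, we can vary $A/B$ while keeping the cubic fixed. The function $\lambda$ generates the ideal of $2\times2$ minors of $df$. So the linear part of an equivalence permutes the three factors, and is one of at most six elements of $PGL_2(\C)$. Each equivalence class therefore contains at most six values of $A/B$.

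For the other cases, suppose that a family with parameters $s_1,s_2$ meets finitely many classes. Orbits in a jet space are locally closed submanifolds. So, for any $j$, the $j$-jets over some open set of parameters lie in one orbit. Applying $\theta$ to the tangent space of this orbit gives
\begin{equation}\label{eq:orbit}
h_{\partial_{s_1}},\ h_{\partial_{s_2}}\in\m T+(u,y)^{j+1}
\end{equation}
at those parameters. We show that this fails for large $j$.

Case (3): Take $\beta+i\beta_1(s_1y^7+s_2y^8)$. The two functions in \eqref{eq:orbit} have initial forms proportional to $y^8$ and $y^9$. By Table \ref{tab:span}, $R/F^{10}$ would be spanned by $\m T$ and $1,y,\dots,y^4$. The weights of $u,v,w$ are $4,5,6$, and those of $t,G_u$ are $1,2$. So, modulo $F^{10}$, the space $\m T$ is spanned by the twelve functions
\[
u,\ v,\ w,\ u^2,\ uv,\quad ut,\ vt,\ wt,\ u^2t,\quad uG_u,\ vG_u,\ wG_u .
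\]
But $\dim R/F^{10}=18>12+5$.

Case (4): Take $\beta+i\beta_4(s_1y^6+s_2y^7)$ and restrict to $u=0$. The two functions have orders 10 and 11. By Theorem \ref{thm:data}(b), we have $P\equiv v\equiv q$, $Q\equiv-2p$ and $w\equiv0$ modulo $y^8$. So $\m T$ is spanned modulo $y^{12}$ by $v,v^2,vQ,w$. This space contains elements of orders $4,8,9$ and has dimension at most 4. It cannot also contain elements of both orders 10 and 11.
\end{proof}

\begin{theorem}\label{thm:simple}
A singular pseudospherical germ is simple if and only if both its characteristic curves are primitive and one of the following holds:

{\rm(a)} $\mu=2$;

{\rm(b)} $\mu=3$ and $l<\infty$;

{\rm(c)} $\mu=4$, the rank is $1$, $m\le3$ and $l\le2$;

{\rm(d)} $\mu=4$ and the rank is $0$.

\noindent Every such germ is equivalent to an entry of Table \ref{tab:simple}, and every entry is equivalent to such a germ.
\end{theorem}

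\begin{proof}
The last assertion is contained in Theorems \ref{thm:front}, \ref{thm:edge}, \ref{thm:tangent} and \ref{thm:rank0}.

Suppose that the conditions hold. The following numbers, when finite, depend on a finite jet and are upper semicontinuous: $\mu$, the multiplicity of a curve, its $\delta$-invariant, and its largest intersection number with a line. A curve is primitive exactly when $\delta<\infty$, and $2\delta=(m-1)(n-1)$ for type $(m,n)$. So nearby curves are primitive, with bounded $n$. In cases (b)--(d) neither curve lies in a line, so $l$ is bounded nearby as well.

A nearby germ of rank 1 with $\mu=4$ has $m\le3$. We check that it has $l\le2$. Otherwise both its curves would meet the real axis with multiplicity at least 3. Near a germ in case (d) this is impossible, since $\alpha''(0),\beta''(0)$ remain independent. Near a germ in case (c) we have $\ord\im\alpha'\le2$ by semicontinuity. If the nearby germ is a wave front, \eqref{eq:lambda} then forces $l=l'\le2$.

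So all nearby singular germs satisfy the conditions, and they belong to finitely many entries of Table \ref{tab:simple}. Thus $f$ is simple.

Conversely, by Proposition \ref{prop:moduli} only two cases remain. If $\mu=3$ and $l=\infty$, then by Lemma \ref{lem:slice}(b) there are arbitrarily close wave fronts with $\mu=3$ and any large finite $l$. Their singular curves $y^2\pm u^l=0$ are pairwise inequivalent. If one of (a)--(d) holds but a curve is not primitive, that curve is an $m$-fold cover of a regular curve, with $m=2$ or $3$. Perturbations of high order give it type $(m,n)$ with $n$ arbitrarily large. By the normal forms, the generic section transverse to the corresponding singular curve has type $(m,m+n)$. In both cases we get infinitely many classes.
\end{proof}

We turn to generic families. Let $\Phi(x,y,s)$ be a jet of high order of the characteristic curves of $f_s$ at $(x,y)$. This plays the role of the Monge--Taylor map of \cite{BT}. We call the family \emph{generic} if $\Phi$ is transverse to stratifications of the semialgebraic sets in the proof below. Adding arbitrary polynomials to $\alpha_s,\beta_s$ makes $\Phi$ a submersion near the origin. So, by Thom's transversality lemma, almost every small perturbation of this kind is generic there.

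\begin{theorem}\label{thm:two}
Besides the cuspidal edge, the swallowtail and the five singularities of \cite{BT}, the singularities in generic $2$-parameter families of pseudospherical surfaces are the following:
\begin{enumerate}
\item $f_G$ with $t=y$ and $G=y^4+u^3y^2$;
\item $f_G$ with $t=y$ and $G=y^5+uy^3+y^6$;
\item $f_G$ with $t=y$ and $G=y^6+uy^2+c_1y^8+c_2y^9$;
\item $f_G$ with $t=y^2$ and $G=y^5+u^2y^4$;
\item $f_G$ with $t=y^2$ and $G=y^6+uy^4+y^7$;
\item $\big(x^2+y^3,\ y^2+x^3,\ \frac25(x^5+y^5)+x^3y^3\big)$;
\item the $2/7$-cuspidal edge $(u,y^2,y^7)$.
\end{enumerate}
Each type occurs in an open set of families, and all but {\rm(3)} are simple. For $k\ge2$ and any finite list of equivalence classes, there is an open set of $k$-parameter families each having a singularity outside the list.
\end{theorem}

\begin{proof}
A generic $\Phi$ misses sets of codimension at least 5, and meets those of codimension 4 at isolated points. The curves $\beta$ that are neither regular nor of type $(2,3)$ or $(2,5)$ form a set of codimension 4. In a suitable parameter, their exponents lie in $\langle3,4,5\rangle$ or $\langle2,7\rangle$. The corresponding characteristic curve at $(x_0,0)$ is $\int e^{i\omega(x_0,y)}\beta'\,dy$. By Theorem \ref{thm:data}(a), its exponents lie in the same semigroup. So such points are never isolated, and they do not occur. The same holds for $\alpha$.

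Rank 0 is a condition of codimension 4, so it occurs only with two transverse ordinary cusps. This gives (6). If $\mu=2$, we get the cuspidal edges with $n=1,3,5$.

In the remaining cases the rank is 1 and $m\le2<\mu$. By Lemma \ref{lem:slice}, the germs with given $(m,\mu,l)$ have codimension $(m-1)+(\mu-1)+(l-1)$. Codimension at most 3 gives the swallowtail, the cuspidal lips, beaks and butterfly, and the Shcherbak surface. Codimension 4 gives
\[
(m,\mu,l)=(1,3,3),\ (1,4,2),\ (1,5,1),\ (2,3,2),\ (2,4,1).
\]
In the second of these, $\varepsilon=0$ is a further non-trivial algebraic condition on the jet. So Theorems \ref{thm:front} and \ref{thm:tangent} give (1)--(5).

For the existence of transverse families, restrict the equations of the strata (1)--(6) to a single surface through the stratum. They include, respectively,
\[
(\lambda_y,\lambda_{xx}),\quad(\lambda_x,\lambda_y),\quad(\lambda,\eta^3\lambda),\quad(\beta',\lambda_{xy}),\quad(\beta',\lambda_y),\quad(\alpha',\beta'),
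\]
where $\eta$ is a vector field spanning $\ker df$ along $\lambda=0$. In each case these generate the maximal ideal of $\R\{x,y\}$. So $\Phi_x,\Phi_y$ are independent modulo the tangent space of the stratum, and two polynomial perturbations complete them to a transversal. The same conclusion holds for (7), whose stratum has codimension 3 and is not tangent to $\Phi_y$. Transverse intersections persist under perturbation.

Finally, case (3) of Proposition \ref{prop:moduli} shows that the orbit of a jet of high order meets stratum (3) in a semialgebraic set with empty interior. Given a finite list, take a family transverse to this stratum at a point outside the closures of the corresponding sets. All nearby families then have a singularity outside the list.
\end{proof}

\end{document}
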